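\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\be}{=_{\beta\eta}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\guard}{\mathsf{guard}}
\newcommand{\nxt}{\mathsf{next}}

\title{Isomorphisms in the presence of sums\\[1ex]
\large Invertibility and equality modulo type isomorphism are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without sums, the isomorphisms of the simply typed lambda calculus are
hereditary permutations. One can therefore recognize an invertible
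term, and decide whether two programs are the same up to an isomorphism
of their types. We prove that both problems become undecidable when sums
are added, although beta-eta-equality remains decidable.

First, invertibility is $\Sigma^0_1$-complete at one fixed type of order
two, which has a single atom and a single occurrence of $+$. Hence
Dezani's characterization of invertible terms has no decidable extension
to sums, and the size of an inverse has no computable bound. A term can
also be bijective in all finite models without being invertible.

We then show that equality of terms modulo type isomorphism, at one
fixed type of order three, is a universal recursively enumerable
equivalence relation: every such relation reduces to it. The same holds
for conjugacy of automorphisms of a fixed type. All these types are in
exp-log normal form. No further normalization of types and terms can
therefore give computable canonical representatives of programs modulo
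isomorphism.
\end{abstract}

\noindent\textbf{Keywords:} sum type, eta equality, type isomorphism,
invertible term, canonical form, undecidability

\section{Introduction}

There are two basic notions of sameness in a typed lambda calculus:
$\beta\eta$-equality of terms and isomorphism of types. Ilik's exp-log
normal form~\cite{ilik17} uses them together. A type built from $\to$,
$\times$ and $+$ is replaced by a simpler isomorphic one, and terms are
compared after being transported to it. Ilik warns that a representative
obtained through a type isomorphism may depend on the terms chosen to
witness that isomorphism. This paper is about the witnesses, and about
whether the dependence can be removed.

\paragraph{Recognizing invertible terms}
A closed term $I:\rho\to\rho'$ is \emph{invertible}, or an
\emph{isomorphism}, if there is a closed term $I':\rho'\to\rho$ such that
both composites are $\beta\eta$-equal to the identity. The classical
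theory of type isomorphism rests on a description of these terms. For
arrow types they are the finite hereditary permutations of
Dezani~\cite{dezani}, and the description extends to products and the
unit type~\cite{bdl}. An isomorphism only rearranges arguments and
components. There are finitely many isomorphisms between two given
types, and one can list them.

Sums allow more. Write $2$ for $1+1$ and $\oplus$ for exclusive or. On the
type $(X\to X)\times(X\to 2)\times(X\to 2)$, the terms
\[
  \lambda\langle s,a,b\rangle.\ \langle s,\ a,\ \lambda x.\ b\,x\oplus a(s^n x)\rangle
  \qquad(n\ge 0)
\]
are pairwise distinct, and each is its own inverse. One might still hope
for a wider syntactic class that captures all invertible terms.
Theorem~\ref{thm:inv} shows that no decidable class does, even at a
single type with a single sum.

\paragraph{Identity of programs modulo isomorphism}
For closed terms $P:\rho$ and $Q:\rho'$, write
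\[
  P\approx Q \quad\text{if } I\,P\be Q \text{ for some isomorphism } I:\rho\to\rho'.
\]
This relation says that $P$ and $Q$ are one program in two
representations of its data. A canonical form that does not depend on the
choice of witnesses is a canonical form for $\approx$. Without sums,
$\approx$ is decided by trying every isomorphism.

With sums, each individual equation $I\,P\be Q$ is still
decidable~\cite{ghani,scherer}. Nevertheless, Theorem~\ref{thm:universal}
shows that $\approx$ is as complicated as a recursively enumerable (r.e.)
equivalence relation can be. This happens already for terms of one fixed
normal type, so it is independent of any difficulty in recognizing
isomorphic types.

\paragraph{Organization of this paper}
Section~\ref{sec:formulas} fixes the calculus and a class of universal
first-order formulas that can be read as lambda terms.
Section~\ref{sec:inv} turns each formula into a term that is invertible
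exactly when the formula has no model. Section~\ref{sec:mod} places
$\approx$ between logical equivalence and equality of the numbers of
finite models, and deduces universality. Section~\ref{sec:conclusion}
discusses the scope of the results and earlier work.

\section{Universal formulas as lambda terms}
\label{sec:formulas}

We use the types
\[
  \rho ::= X \mid 1 \mid \rho\times\rho \mid \rho+\rho \mid \rho\to\rho
\]
over one atom $X$. The theory $\be$ is the standard one, with the full
$\eta$-rule for sums \cite[Figure~1]{ilik17} and the rule
$M\be\langle\rangle$ at type $1$. The types $X$ and $1$ have order $0$.
The order of a sum or product is the larger order of its components, and
that of $\rho\to\rho'$ is
$\max(\mathrm{ord}\,\rho+1,\mathrm{ord}\,\rho')$.

The constants $\true,\false:2$, the conditional and the Boolean
connectives are defined by case analysis. We extend $\oplus$ pointwise to
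types $\rho\to2$, and write $\mathbf 0$ for the constantly false
function. We write $X^k$ for a $k$-fold product and use tuple patterns
freely.

A nonempty set $S$ determines a \emph{set model} $\sem{\cdot}_S$. In it
$X$ denotes $S$, and the type constructors denote singletons, products,
disjoint unions and full function spaces. Equal terms have equal
denotations. Conversely, by the completeness theorem of Dougherty and
Subrahmanyam~\cite{ds},
\begin{quote}
two terms that have the same denotation in every set model are
$\beta\eta$-equal.
\end{quote}
We shall therefore verify equations between terms by calculating with
sets.

A \emph{structure} on $S$ consists of an element $o\in S$, a function
$s:S\to S$ and a predicate $a:S^3\to\{\true,\false\}$. A \emph{grid
formula} is a formula $\varphi(x,y)$ over $o,s,a$ with no quantifiers and
no equality. A \emph{model} of $\varphi$ is a structure in which
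$\varphi(x,y)$ holds for all $x,y$. A grid formula is also a lambda term
of type $2$ in the variables
\[
  o:X,\qquad s:X\to X,\qquad a:X^3\to 2,\qquad x,y:X .
\]
We need two standard facts about such formulas, and include their proofs.
The first is Herbrand's theorem.

\begin{lemma}\label{lem:herbrand}
Let $\varphi,\psi$ be grid formulas.
\begin{enumerate}
\item[(a)] If $\varphi$ has no model, there is an $n$ such that every
structure falsifies some $\varphi(s^io,s^jo)$ with $i+j<n$.
\item[(b)] If every model of $\varphi$ is a model of $\psi$, there is a
finite set $H$ of terms of the forms $s^io$, $s^ix$, $s^iy$ such that
$\bigwedge_{u,v\in H}\varphi(u,v)$ implies $\psi(x,y)$ in every
structure, for all $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, compactness gives a structure in which all
$\varphi(s^io,s^jo)$ hold. Its substructure generated by $o$ is a model of
$\varphi$. If (b) fails, compactness gives a structure and elements $x,y$
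for which $\psi(x,y)$ is false and all the instances $\varphi(u,v)$ are
true. The substructure generated by $o,x,y$ is a model of $\varphi$ and
not of $\psi$.
\end{proof}

The second fact is the usual encoding of computations on a grid. A
\emph{machine} is a deterministic Turing machine whose input is an
infinite sequence $Z$ of bits, written on a read-only track of its one-way
infinite tape. On a given input it accepts, rejects, or runs forever.

\begin{lemma}\label{lem:machine}
From a machine $M$ one can compute a grid formula $\varphi_M$ and
variable-free grid formulas $\beta_0,\beta_1,\ldots$ with the following
properties.
\begin{enumerate}
\item[(a)] In any model of $\varphi_M$, the truth values of
$\beta_0,\beta_1,\ldots$ form a sequence that $M$ does not reject.
\item[(b)] If $M$ does not reject $Z$, then for each $i$ there is a model
of $\varphi_M$ in which $\beta_i$ has the value $Z_i$. If $M$ accepts $Z$,
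this model can be taken finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let cell $0$ hold a marker $\#$ that the head never visits. The content of
any other cell consists of an input bit, a work symbol and, if the head is
there, the state. A halted configuration is repeated forever. The next
content of a cell is a function $r$ of the present contents of that cell
and its two neighbours. If none of the three holds the head, $r$ returns
the middle one.

Code the possible contents by words of $k$ bits, and let $C(x,y)$ be the
word $\big(a(x,y,s^lo)\big)_{l<k}$. The formula $\varphi_M(x,y)$ is the
conjunction of the following Boolean conditions:
\begin{enumerate}
\item $C(x,y)$ codes a content that does not carry the rejecting state;
\item $C(o,y)$ is $\#$;
\item $C(so,o)$ is a blank with the initial state, and $C(s^2x,o)$ is a
blank without a state, the input bits being arbitrary;
\item $C(sx,sy)=r\big(C(x,y),C(sx,y),C(s^2x,y)\big)$.
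\end{enumerate}
The formula $\beta_i$ says that the input bit of $C(s^{i+1}o,o)$ is $1$.

In a model, induction on $j$ shows that $C(s^lo,s^jo)$ is the content of
cell $l$ at time $j$, in the run on the input given by the $\beta_i$. This
proves (a).

For (b), take $S=\mathbb N$ with $o=0$ and $s$ the successor. Define $a$
so that $C(l,j)$ is the content of cell $l$ at time $j$ in the run on $Z$.
If this run accepts after $t$ steps, choose $n>\max(t+3,k,i+1)$, restrict
$a$ to $\{0,\ldots,n\}$, and put $s\,n=n$. Condition~4 remains true at the
boundary, because the head never reaches cell $n-1$ and the configuration
at time $n$ is stationary. The other conditions, and the value of
$\beta_i$, are unaffected.
\end{proof}

Consider a machine that ignores its input, simulates a given computation,
and rejects if that computation halts. Its formula has no model exactly
when the computation halts. Thus having no model is a $\Sigma^0_1$-hard
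property of grid formulas.

\section{Invertible terms at a type with one sum}
\label{sec:inv}

Our first type is
\[
  \tau \;=\; W\to 1+1,\qquad\text{where}\quad
  W \;=\; X\times(X\to X)\times(X^3\to X)\times(X^2\to X)\times X .
\]
It has order two and is in exp-log normal form. The idea is to define on
$\tau$ an operator of the form $\mathrm{id}\oplus N$, where $N$ is
nilpotent exactly when $\varphi$ has no model. The inverse is then a
finite geometric series, whose length reflects the size of a refutation
of $\varphi$.

Since $W$ contains no sums, the Boolean tests needed to evaluate
$\varphi$ must be extracted from the argument of type $\tau$ itself. We
use the embedding
\[
  d=\lambda z.\ \langle z,\ \lambda\_.\,z,\ \lambda\_.\,z,\ \lambda\_.\,z,\ z\rangle
  \;:\;X\to W,
\]
and put $t_c=c\circ d:X\to2$ for $c:\tau$.

Fix a grid formula $\varphi$. For $t:X\to2$ and
$p=\langle o,s,h,b,v\rangle:W$, read $\varphi$ in the structure
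$(o,s,t\circ h)$, and define
\begin{align*}
  \guard_t\,p &= t(b(o,o))\wedge\neg\, t\,v,\\
  \nxt_t\,p &= \langle o,s,h,b^+,v\rangle,\\
  b^+(x,y) &= \ite{\varphi(x,y)\wedge t(b(sx,y))\wedge t(b(x,sy))}{b(o,o)}{v}.
\end{align*}
One may think of $t\circ b$ as marking some points of a grid. While the
guard holds, a point is marked after one step if $\varphi$ holds there and
its two successors were marked. Finally, put
\[
  N_t\,c=\lambda p.\ \guard_t\,p\wedge c(\nxt_t\,p),
  \qquad
  f_\varphi=\lambda c.\ c\oplus N_{t_c}c\;:\;\tau\to\tau .
\]
For fixed $t$ the operator $N_t$ is additive:
$N_t(c\oplus c')=N_tc\oplus N_tc'$. Also
$\guard_t(d\,z)=t\,z\wedge\neg\, t\,z=\false$, so
\begin{equation}\label{eq:fixed}
  (N_tc)\circ d=\mathbf 0\qquad\text{and}\qquad t_{f_\varphi c}=t_c .
\end{equation}
In words, $f_\varphi$ never changes the part of its argument that it uses
as a test.

\begin{lemma}\label{lem:inverse}
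Suppose that every structure on $S$ falsifies some $\varphi(s^io,s^jo)$
with $i+j<n$. Then in the set model $S$ the term
\[
  g_n=\lambda c.\ c\oplus N_{t_c}c\oplus N_{t_c}^2c\oplus\cdots\oplus N_{t_c}^nc
\]
denotes a two-sided inverse of $f_\varphi$.
\end{lemma}

\begin{proof}
Fix $t$ and $p$, and put $p_k=\nxt_t^k\,p$. These points differ only in
their fourth components, which we call $b_k$. We have
\[
  (N_t^{n+1}c)\,p=\guard_t\,p_0\wedge\cdots\wedge\guard_t\,p_n\wedge c\,p_{n+1}.
\]
Suppose that all these guards are true, and let $m_k=t\circ b_k$. For
$k\le n$ we have $t(b_k(o,o))=\true$ and $t\,v=\false$, so
\[
  m_{k+1}(x,y)=\varphi(x,y)\wedge m_k(sx,y)\wedge m_k(x,sy).
\]
By induction on $k\le n$, if $m_k(x,y)$ is true then so is
$\varphi(s^ix,s^jy)$ for all $i+j<k$. The last guard gives
$m_n(o,o)=\true$, which contradicts the hypothesis for the structure
$(o,s,t\circ h)$. Hence $N_t^{n+1}c=\mathbf 0$ for all $t$ and $c$.

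By \eqref{eq:fixed}, both $f_\varphi$ and $g_n$ preserve $t_c$. So in
either composite applied to $c$, all occurrences of $N$ have the same
parameter $t=t_c$. By additivity the sum telescopes to
$c\oplus N_t^{n+1}c=c$.
\end{proof}

\begin{lemma}\label{lem:nonsurj}
If $\varphi$ has a model, then $f_\varphi$ is not surjective in some set
model. If $\varphi$ has a finite model, this set model can be taken
finite.
\end{lemma}

\begin{proof}
Let $(o,s,a)$ be a model on $S$. Since $\varphi$ does not use equality, we
may duplicate every element, and so assume that $S$ contains two elements
$u\ne v$. Let $h$ take the value $u$ where $a$ is true and $v$ where $a$
is false. Put
\[
  p=\langle o,s,h,\lambda\_.\,u,v\rangle .
\]
Whenever $t\,u=\true$ and $t\,v=\false$, we have $t\circ h=a$, and
therefore $\guard_t\,p=\true$ and $\nxt_t\,p=p$.

Let $e\in\sem\tau_S$ be false at $d\,v$ and true everywhere else. Both
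$d\,u$ and $p$ differ from $d\,v$, so $t_e\,u=\true$, $t_e\,v=\false$ and
$e\,p=\true$. If $f_\varphi c=e$, then $t_c=t_e$ by \eqref{eq:fixed}. This
gives $e\,p=c\,p\oplus c\,p=\false$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:inv}
For every grid formula $\varphi$:
\begin{enumerate}
\item[(a)] $f_\varphi$ is invertible if and only if $\varphi$ has no model;
\item[(b)] $f_\varphi$ is bijective in every finite set model if and only
if $\varphi$ has no finite model.
\end{enumerate}
The set of invertible closed terms of type $\tau\to\tau$ is
$\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:nonsurj} gives both ``only if'' parts. If $\varphi$ has no
model, Lemma~\ref{lem:herbrand}(a) supplies one $n$ for which
Lemma~\ref{lem:inverse} applies to every $S$. By completeness, $g_n$ is
then an inverse of $f_\varphi$ modulo $\beta\eta$.

Now suppose that $\varphi$ has no finite model, and let $S$ be finite.
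Each structure on $S$ falsifies some $\varphi(s^io,s^jo)$, since otherwise
$o$ would generate a finite model. There are finitely many structures on
$S$, so Lemma~\ref{lem:inverse} applies with a sufficiently large $n$.

Invertibility is r.e., since one can search for an inverse together with
derivations of the two equations. It is $\Sigma^0_1$-hard by (a) and the
remark after Lemma~\ref{lem:machine}.
\end{proof}

\begin{corollary}
No computable function of the size of an invertible term of type
$\tau\to\tau$ bounds the size of its smallest inverse.
\end{corollary}

\begin{proof}
We count type annotations in the size, so there are finitely many closed
terms of each size up to renaming. Since $\be$ is decidable~\cite{ghani},
a computable bound would decide invertibility.
\end{proof}

\begin{example}[Finite models do not detect invertibility]
Write $x<y$ for $a(x,y,o)$, and let $\varphi$ be
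\[
  \neg(x<x)\ \wedge\ x<sx\ \wedge\ (x<y\Rightarrow x<sy).
\]
The natural numbers form a model. In any model $z<s^kz$ for all $z$ and
all $k\ge1$, so $s$ has no periodic point and the model is infinite. Thus
$f_\varphi$ is a bijection in every finite set model and has no inverse.
In contrast, finite models do determine the equality of
terms~\cite{scherer}.
\end{example}

\begin{example}[A type without unit]
The unit type need not occur in $\tau$. From $X+X\cong 2\times X$ we get
\[
  (W\to X+X)\;\cong\;\tau\times(W\to X).
\]
The term $f_\varphi\times\mathrm{id}$ is invertible when $\varphi$ has no
model, and otherwise fails to be surjective in some set model. So
invertibility is also $\Sigma^0_1$-complete for the endomorphisms of
$W\to X+X$.
\end{example}

\section{Equality modulo type isomorphism}
\label{sec:mod}

We now attach to each grid formula a program, in such a way that
equivalent formulas give isomorphic programs. Let $B=X^2\to2$ and
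\[
  \Gamma=X\times(X\to X)\times(X^3\to2)\times(B\to2)\times(B\to2),
  \qquad \sigma=\Gamma\to X+1 .
\]
The type $\sigma$ has order three and is in exp-log normal form. We write
an element of $\Gamma$ as $\gamma=\langle o,s,a,F,G\rangle$, so that its
first three components are a structure.

The term $\bar\varphi=\lambda\langle x,y\rangle.\,\neg\varphi(x,y)$ of type
$B$ equals $\mathbf 0$ exactly when this structure is a model of
$\varphi$. No term can test this equality, but a term can submit its two
sides to $F$ and compare the answers. Define
\[
  \ell_\varphi(F)=F\,\bar\varphi\oplus F\,\mathbf 0,\qquad
  \theta_\varphi\,\gamma=\ell_\varphi(F),\qquad
  P_\varphi=\lambda\gamma.\ \ite{\theta_\varphi\,\gamma}{\iota_1o}{\iota_2\langle\rangle}.
\]
Then $P_\varphi$ is a closed term of type $\sigma$. It does not use the
component $G$, which serves as working space for the isomorphisms.

\begin{lemma}\label{lem:alpha}
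If $\varphi$ and $\psi$ have the same models, there is an isomorphism
$\alpha:\Gamma\to\Gamma$ that leaves $o,s,a$ unchanged and satisfies
$\theta_\varphi\circ\alpha\be\theta_\psi$.
\end{lemma}

\begin{proof}
Take $H$ from Lemma~\ref{lem:herbrand}(b), and define, with $o,s,a$ as
parameters,
\[
  K=\lambda w.\,\lambda\langle x,y\rangle.\ \neg\psi(x,y)\wedge\bigvee_{u,v\in H}w(u,v)
  \;:\;B\to B .
\]
Then $K\mathbf 0=\mathbf 0$, and $K\bar\varphi=\bar\psi$ by the choice of
$H$. Exchanging the two formulas gives $L:B\to B$ with
$L\mathbf 0=\mathbf 0$ and $L\bar\psi=\bar\varphi$. Hence
\[
  \ell_\varphi(F\circ K)=\ell_\psi(F),\qquad \ell_\psi(G\circ L)=\ell_\varphi(G).
\]
Put
\[
  F'=F\oplus(G\circ L),\qquad G'=G\oplus(F'\circ K),\qquad
  \alpha\,\gamma=\langle o,s,a,G',F'\rangle .
\]
The term $\alpha$ is a composite of three involutions: replace $F$ by
$F'$, replace $G$ by $G'$, and swap the last two components. So it is
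invertible. Since $\ell_\varphi$ and $\ell_\psi$ are additive,
\[
  \theta_\varphi(\alpha\gamma)=\ell_\varphi(G')
  =\ell_\varphi(G)\oplus\ell_\psi(F')
  =\ell_\varphi(G)\oplus\ell_\psi(F)\oplus\ell_\varphi(G)
  =\theta_\psi\,\gamma .\qedhere
\]
\end{proof}

For the opposite direction we need an invariant of $\approx$. For a finite
set $S$, let $n_S(\varphi)$ be the number of $\gamma\in\sem\Gamma_S$ at
which $\theta_\varphi$ is true. In a model of $\varphi$, the value
$\ell_\varphi(F)$ is false for all $F$. In any other structure it is true
for exactly half of the $F$. Therefore
\begin{equation}\label{eq:count}
  n_S(\varphi)=\tfrac12\,\big|\sem{B\to2}_S\big|^2\cdot
  \#\{\text{structures on $S$ that are not models of }\varphi\}.
\end{equation}
It is not obvious that $\approx$ preserves this number, because an
automorphism of $\sigma$ need not come from one of $\Gamma$. We recover
the number by comparing two set models.

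\begin{lemma}\label{lem:invariant}
If $P_\varphi\approx P_\psi$, then $n_S(\varphi)=n_S(\psi)$ for every
finite $S$.
\end{lemma}

\begin{proof}
Let $S'=S\times\{0,1\}$. Define relations
$R_\rho\subseteq\sem\rho_{S'}\times\sem\rho_S$ as follows. At $X$ take the
graph of the projection, and at $1$ take equality. Pairs are related
componentwise. Injections are related if they have the same tag and
related contents. Functions are related if they send related arguments to
related results. By the fundamental lemma of logical relations, the two
denotations of every closed term are related.

Call the set of elements related to $u\in\sem\rho_S$ the \emph{fibre} of
$u$. For a closed term $P:\sigma$, let $\nu(P)$ be the size of the fibre
of $\sem P_S$. Suppose that $I\,P\be Q$ and that $I$ has an inverse $I'$.
Then $\sem I_{S'}$ maps the fibre of $\sem P_S$ into that of $\sem Q_S$,
and $\sem{I'}_{S'}$ maps it back. These maps are mutually inverse, so
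$\nu(P)=\nu(Q)$.

We claim that, for every type $\rho$ built from $X$ and $2$ by $\times$
and $\to$, the fibres of $R_\rho$ are pairwise disjoint and all have the
same size $m_\rho>0$. This is clear for $X$, for $2$ and for products. Let
$e_\rho$ be the number of elements of $\sem\rho_{S'}$ that lie in no
fibre. A function $g'$ is in the fibre of $g\in\sem{\rho\to\rho'}_S$
exactly when it maps the fibre of each $u$ into the fibre of $g\,u$. The
number of such $g'$ is
\[
  m_{\rho'}^{\,m_\rho|\sem\rho_S|}\cdot\big|\sem{\rho'}_{S'}\big|^{e_\rho},
\]
which is positive and does not depend on $g$. Moreover $g'$ determines
$g$, since the fibres at $\rho$ are nonempty and those at $\rho'$ are
disjoint. This proves the claim.

The claim applies to $\Gamma$. At the type $X+1$, the fibre of
$\iota_1o$ has two elements and the fibre of $\iota_2\langle\rangle$ has
one. Counting as before gives
\[
  \nu(P_\varphi)=2^{\,m_\Gamma\, n_S(\varphi)}\cdot(|S'|+1)^{e_\Gamma}.
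\]
Hence $\nu(P_\varphi)$ determines $n_S(\varphi)$.
\end{proof}

The same tests give automorphisms of $\Gamma\times2$, namely
\[
  J_\varphi=\lambda\langle\gamma,z\rangle.\ \langle\gamma,\ z\oplus\theta_\varphi\gamma\rangle ,
\]
each of which is its own inverse. Two automorphisms $J,J'$ of a type are
\emph{conjugate} if $J\circ I\be I\circ J'$ for some automorphism $I$ of
that type.

\begin{theorem}\label{thm:sandwich}
Let $\varphi,\psi$ be grid formulas.
\begin{enumerate}
\item[(a)] If they have the same models, then $P_\varphi\approx P_\psi$,
and $J_\varphi$ is conjugate to $J_\psi$.
\item[(b)] If $P_\varphi\approx P_\psi$, or if $J_\varphi$ is conjugate to
$J_\psi$, then they have the same number of models on each finite set.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), take $\alpha$ from Lemma~\ref{lem:alpha}. The isomorphism
$\lambda h.\,h\circ\alpha$ of $\sigma$ sends $P_\varphi$ to $P_\psi$, and
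$J_\varphi\circ(\alpha\times\mathrm{id})\be(\alpha\times\mathrm{id})\circ J_\psi$.

For (b), by \eqref{eq:count} it suffices to show that
$n_S(\varphi)=n_S(\psi)$. In the first case this is
Lemma~\ref{lem:invariant}. In the second, $\sem{J_\varphi}_S$ and
$\sem{J_\psi}_S$ are conjugate permutations, and they move $2n_S(\varphi)$
and $2n_S(\psi)$ points respectively.
\end{proof}

An r.e.\ equivalence relation $\sim$ is \emph{universal} if, for every
r.e.\ equivalence relation $E$ on $\mathbb N$, there is a computable map
$i\mapsto x_i$ such that $i\mathrel Ej$ holds exactly when $x_i\sim x_j$.
This is stronger than $\Sigma^0_1$-completeness of $\sim$ as a set of
pairs, because $x_i$ has to be computed without knowing $j$.

\begin{theorem}\label{thm:universal}
The relation $\approx$ on closed terms of type $\sigma$ is a universal
r.e.\ equivalence relation. So is conjugacy on the closed terms
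$J:\Gamma\times2\to\Gamma\times2$ that satisfy $J\circ J\be\mathrm{id}$.
\end{theorem}

\begin{proof}
Both relations are r.e., since one can search for an isomorphism, its
inverse and the required derivations. Write $\varphi\sim\psi$ for
$P_\varphi\approx P_\psi$, or else for conjugacy of $J_\varphi$ and
$J_\psi$. We use only that $\sim$ is r.e.\ and satisfies
Theorem~\ref{thm:sandwich}.

Let $E$ be an r.e.\ equivalence relation. Let $E_t$ be the equivalence
relation generated by the pairs enumerated into $E$ within $t$ steps. It
has finitely many pairs off the diagonal. For a machine $M$, put
$\varphi_i=\varphi_M\wedge\beta_i$ in the notation of
Lemma~\ref{lem:machine}. The set
\[
  D=\{(i,j):\varphi_i\sim\varphi_j\}
\]
can be enumerated uniformly in $M$. Let $D_t$ be the finite part of it
found within $t$ steps.

By Kleene's recursion theorem there is a machine $M$ that behaves as
follows on input $Z$, where $D$ is the set belonging to $M$ itself. At
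stage $t=0,1,2,\ldots$ it performs two steps.
\begin{enumerate}
\item If $Z_i\ne Z_j$ for some $(i,j)\in E_t$, it rejects.
\item If $D_t\not\subseteq E_t$, it takes the least pair
$(i,j)\in D_t\setminus E_t$. It accepts if $Z_i=1$ and $Z_j=0$, and rejects
otherwise.
\end{enumerate}
We show that $D=E$ for this machine.

Suppose that $D_t\not\subseteq E_t$ for some $t$. Take the least such $t$,
and let $(i,j)$ be the pair chosen in step~2. Neither depends on $Z$. The
machine accepts the characteristic sequence of the $E_t$-class of $i$. By
Lemma~\ref{lem:machine}(b), the formula $\varphi_i$ has a finite model. On
the other hand, $M$ rejects every $Z$ with $Z_j=1$. By
Lemma~\ref{lem:machine}(a), the formula $\varphi_j$ has no model. Since
$\varphi_i\sim\varphi_j$, this contradicts Theorem~\ref{thm:sandwich}(b).
Hence $D_t\subseteq E_t$ for all $t$. So $D\subseteq E$, and $M$ never
halts in step~2.

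Conversely, let $i\mathrel Ej$. Then $(i,j)\in E_t$ for some $t$, so $M$
rejects every $Z$ with $Z_i\ne Z_j$. By Lemma~\ref{lem:machine}(a),
$\beta_i$ and $\beta_j$ agree in every model of $\varphi_M$. Thus
$\varphi_i$ and $\varphi_j$ have the same models, and
Theorem~\ref{thm:sandwich}(a) gives $(i,j)\in D$.

The required reduction is $i\mapsto P_{\varphi_i}$, or
$i\mapsto J_{\varphi_i}$ in the case of conjugacy.
\end{proof}

For example, finite presentations of groups can be translated into terms
of type $\sigma$ so that two groups are isomorphic exactly when their
terms are. The consequence for normal forms is the following.

\begin{corollary}
There is no computable function $\mathrm{nf}$ from closed terms of type
$\sigma$ to finite strings such that $\mathrm{nf}(P)=\mathrm{nf}(Q)$ holds
exactly when $P\approx Q$.
\end{corollary}

\begin{proof}
Such a function would decide $\approx$, and hence every r.e.\ equivalence
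relation.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

\paragraph{Summary of our results}
We have determined the complexity of three problems about isomorphisms in
the lambda calculus with sums. Recognizing an isomorphism is
$\Sigma^0_1$-complete. Equality of programs modulo isomorphism, and
conjugacy of automorphisms, are universal r.e.\ equivalence relations.
Each result holds at a fixed type in exp-log normal form, and each problem
is decidable in the calculus without sums. For invertibility, one
occurrence of $+$ in the type is enough.

Adding further atoms or the empty type does not change these results. The
isomorphisms we construct remain available. The proofs that no isomorphism
exists use only set models and a logical relation, and both extend to the
larger calculus.

Our theorems concern isomorphisms as terms. They do not settle whether one
can decide the existence of an isomorphism between two bare types. They
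also leave open whether invertibility is decidable for maps between types
of order one, and whether $\approx$ is decidable at types of order two.

\paragraph{Related work}
Dezani~\cite{dezani} characterized the invertible terms of the untyped
$\lambda\beta\eta$-calculus. Bruce, Di~Cosmo and Longo~\cite{bdl} used her
theorem to axiomatize isomorphism for arrows, products and the unit type.
Altenkirch~\cite{altenkirch} has recently given a direct typed proof for
arrow types, with a presentation of the groupoid of isomorphisms, as a
first step towards richer calculi that contain sums.
Theorem~\ref{thm:inv} shows that in the presence of sums no such analysis
can end in a decidable description of the invertible terms.
Soloviev~\cite{soloviev} studies the finite groups that arise as
automorphism groups of types in calculi without sums.
Tatsuta~\cite{tatsuta} proves that the possibly infinite hereditary
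permutations of the untyped calculus are not r.e. That result depends on
terms without a normal form, whereas all our terms are simply typed.

The closest earlier negative result for sums is that of Fiore, Di~Cosmo
and Balat~\cite{fdb}, who prove that type isomorphism is not finitely
axiomatizable. Ilik~\cite{ilik14} obtains positive results for subclasses
of types and for finite interpretations of the atoms, and
in~\cite{ilik17} uses isomorphisms to simplify the comparison of terms.
D\'iaz-Caro and Dowek~\cite{dd} develop a calculus without sums in which
isomorphic types are identified. Equality of terms at a given type was
shown decidable by Ghani~\cite{ghani}, and in the presence of the empty
type by Scherer~\cite{scherer}. Theorem~\ref{thm:universal} shows that
these decision procedures cannot be extended to equality modulo all
isomorphisms.

Several of our tools are borrowed. Taking an exclusive or along a path
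that continues while local constraints hold is the device of Kari's proof
that reversibility of two-dimensional cellular automata is
undecidable~\cite{kari94}. The marking rule of Section~\ref{sec:inv} is of
the kind used for the nilpotency problem of cellular
automata~\cite{kari92}. Here both are defined on an uninterpreted atom,
with no grid or inverse shift given in advance. Lemmas~\ref{lem:herbrand}
and~\ref{lem:machine} belong to the theory of the classical decision
problem~\cite{bgg}. The involutions of Lemma~\ref{lem:alpha} are Feistel
rounds. The logical relation of Lemma~\ref{lem:invariant} is Friedman's
partial surjection~\cite{friedman}, whose fibres we count. Finally, the
use of the recursion theorem to prove universality follows the theory of
r.e.\ equivalence relations developed by Bernardi and Sorbi~\cite{bs}.

\end{document}
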